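\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\scp}[1]{\langle #1\rangle}
\newcommand{\Vf}{V_{\lrcorner}}
\newcommand{\Vfz}{V_{\lrcorner,z}}
\newcommand{\Pf}{P_{\lrcorner}}

\title{Spatially periodic instantons and singular monopoles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Charbonneau's theorem that the Nahm transform of an
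$\SU$-instanton on $\R\times T^3$ is a monopole on the dual torus, of rank equal
to the charge, whose Higgs field has an explicit simple pole at each singular
point. The proof rests on the fact that the Weitzenb\"ock vanishing argument still
works at the singular points. We also correct a sign in the formula for the pole.
\end{abstract}

\section{Introduction}

For a closed subgroup $\Lambda$ of $\R^4$, the Nahm transform is meant to exchange
$\Lambda$-invariant instantons of finite energy with solutions of a reduced
anti-self-duality equation on the dual quotient. For each $\Lambda$ one has to show
\begin{enumerate}
\item that the kernels of a family of Dirac operators form a bundle carrying a
solution of the reduced equation, and
\item that this solution has a prescribed behavior where the family stops being
Fredholm.
\end{enumerate}
The first step is much the same in all cases, and comes from Nahm's reading
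\cite{Nahm} of the ADHM construction \cite{ADHM}; see \cite{CG,BvB,DK}. The second is
done case by case. See \cite{Hitchin,Nakajima} for monopoles on $\R^3$, and the survey
\cite{Jardim} for other quotients.

When $\Lambda$ is a lattice in $\R^3$, the instantons live on $\R\times T^3$ and are
called \emph{spatially periodic}. After van Baal's study of charge one \cite{vB},
Charbonneau \cite{Ch} proved that the transform of an $\SU$-instanton is a monopole
with at most four singular points, and found its rank and the pole of its Higgs field.
Charbonneau and Hurtubise \cite{CH} build on this to show that the transform is a
bijection in a generic situation. Yoshino \cite{Y} gave another approach, valid in any
rank and with no assumption on the decay. He shows that the singularities are of Dirac
type through a criterion of Mochizuki and Yoshino \cite{MY}, which depends on
Donaldson's solution of the Dirichlet problem for Hermitian Yang--Mills connections.
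When $T^3$ is a Riemannian product $S^1\times T^2$, he finds the residues by means of
parabolic bundles and an algebraic Nahm transform.

Most of the work in \cite{Ch} goes into the pole. Near a singular point, the rapidly
decaying harmonic spinors form the kernel of a Fredholm operator. Its cokernel is left
undetermined in \cite{Ch}, and so might jump in dimension. That proof therefore goes
through wall-crossing formulas, several families of exact sequences, a parallel theory
for the Laplacian, an analysis along rays, and a Laurent expansion.

We show that this cokernel is zero, which makes all of those steps unnecessary. At the
singular point its elements are bounded up to an $L^2$ term, so the Weitzenb\"ock
formula forces them to be parallel, and a non-flat $\SU$-connection has no parallel
section. The operator thus has a right inverse that is uniformly bounded near the
singular point. This inverse turns each slowly decaying exponential into a true
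harmonic spinor at the cost of a small, rapidly decaying correction. The pole is then
read off from $\int_0^\infty te^{-2\lambda t}\,dt$.

Several ideas are borrowed. From \cite{Ch} we keep the weighted spaces, the subbundle of
rapidly decaying spinors, the flattening of the ends in the index computation, and the
idea of extracting the pole from a leading exponential. The curvature computation is the
classical one. Lemmas \ref{lem:move} and \ref{lem:expand} are standard on cylinders
\cite{LM,Don}. The argument of Lemma \ref{lem:vanish} is Bochner's, and approximate
solutions have long been used to study the singularities of Nahm transforms
\cite{Hitchin,Nakajima}. Our contribution is Corollary \ref{cor:key} and the shortcut it
opens. The proof quotes three general theorems, each stated where it is needed: the
existence of flat limits, the Fredholm theorem on cylinders, and the
Atiyah--Patodi--Singer index theorem. It uses no result of \cite{Ch,CH,Y,MY}.

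Section \ref{sec:setup} defines the transform, and Section \ref{sec:fredholm} contains the
Fredholm theory and the vanishing lemma. The theorem is stated in Section
\ref{sec:main}, where we also prove the Bogomolny equation and compute the rank. Section
\ref{sec:split} splits the transformed bundle near a singular point, and Section
\ref{sec:pole} computes the pole.

\section{The Nahm transform on $\R\times T^3$}\label{sec:setup}

Let $T^3=\R^3/\Lambda$ be a flat torus and $\hat T^3=(\R^3)^*/\Lambda^*$ its dual. Give
$X=\R\times T^3$ the oriented coordinates $(x^0=t,x^1,x^2,x^3)$, and call
$X_\pm=\{\pm t>0\}$ its ends. For $z\in(\R^3)^*$, let $L_z$ be the trivial line bundle with
connection $d+2\pi i\sum z_jdx^j$. Fix a smooth function $\chi\colon\R\to[0,1]$ equal to
$0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

An \emph{instanton} is a connection $A$ on an $\SU$-bundle $E$ over $X$ with $*F_A=-F_A$
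and $\int|F_A|^2<\infty$, where $|\xi|^2=-\tr\xi^2$ on $\mathfrak{su}(2)$. In temporal gauge
it is a path of connections on $T^3$, and this path converges to flat connections
$\Gamma_\pm$ as $t\to\pm\infty$ \cite[Thm 4.3.1]{MMR}. We only use that
\[a_\pm:=A-\Gamma_\pm\]
tends to $0$ uniformly on $T^3$ as $t\to\pm\infty$. Since $\pi_1(T^3)$ is abelian,
$(E,\Gamma_\pm)\cong L_{w_\pm}\oplus L_{-w_\pm}$ for some $w_\pm$. Set
\[W=\{w_+,-w_+,w_-,-w_-\}\subset\hat T^3 .\]

Identify both spinor bundles with $\C^2$. Let $c_0=1$, and let $c_1,c_2,c_3$ be $i$ times
the Pauli matrices, so that $c_j^*=-c_j$, $c_j^2=-1$, and $c_2c_3=-c_1$ and cyclically.
Write $\cl(\sum\alpha_jdx^j)=\sum c_j\alpha_j$. With $\nabla$ the connection on
$E\otimes L_z$, the Dirac operator and its formal adjoint are
\[\DD_z=\sum_{p=0}^3c_p\nabla_p,\qquad \DD_z^*=-\sum_{p=0}^3c_p^*\nabla_p .\]
Since $A$ is anti-self-dual, the Weitzenb\"ock formula reads
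\begin{equation}\label{eq:W}
\DD_z^*\DD_z=\nabla^*\nabla .
\end{equation}
If $D_{\pm,z}$ is the Dirac operator of $\Gamma_\pm\otimes L_z$ on $T^3$, then
\begin{equation}\label{eq:ends}
\DD_z=\partial_t+D_{\pm,z}+\cl(a_\pm),\qquad
\DD_z^*=-\partial_t+D_{\pm,z}+\cl(a_\pm).
\end{equation}
On the Fourier mode $n\in\Lambda^*$ of $L_y\otimes L_z$, the Dirac operator of $T^3$ acts by
the matrix $2\pi i\,\cl(n+y+z)$, whose eigenvalues are $\pm2\pi|n+y+z|$. So the spectra of
$D_{+,z}$ and $D_{-,z}$, counted with multiplicity, are symmetric about $0$. Both operators
are invertible exactly when $z\notin W$.

Let $V_z=\ker\DD_z^*\cap L^2$, and let $P$ be the orthogonal projection of $L^2$ on $V_z$.
The \emph{Nahm transform} of $A$ consists of the family $V$, the connection $B$ and the
Higgs field $\Phi$ given by
\[\nabla_{B,j}=P\frac{\partial}{\partial z_j},\qquad \Phi=-2\pi i\,Pt .\]
We check in Section \ref{sec:main} that these make sense for $z\notin W$. For
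$n\in\Lambda^*$, multiplication by $e^{-2\pi in(x)}$ carries $V_z$ to $V_{z+n}$ and
commutes with $t$ and $\partial/\partial z_j$, so the transform descends to $\hat T^3$.

If $A$ is flat, separation of variables gives $V_z=0$ and there is nothing to prove.
\emph{From now on $A$ is not flat.}

\section{Fredholm theory and a vanishing lemma}\label{sec:fredholm}

For $\delta=(\delta_-,\delta_+)\in\R^2$, let $\|u\|_\delta$ be the $L^2$-norm of the section
equal to $e^{\delta_\pm|t|}u$ on $X_\pm$. A positive weight thus means decay at either end.
A single number $\delta$ stands for $(\delta,\delta)$, and $\|u\|=\|u\|_0$. Let $L^2_\delta$
be the corresponding space, and let $H^1_\delta$ consist of those $u$ with
$u,\nabla u\in L^2_\delta$. Call $\delta$ \emph{regular} for $z$ if $\delta_+$ is not an
eigenvalue of $D_{+,z}$ and $\delta_-$ is not an eigenvalue of $D_{-,z}$. In that case
$-\delta$ is regular too.

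Let $\LL$ be either $\DD_z$ or $\DD_z^*$, and let $\LL^*$ be the other. By interior elliptic
estimates, a solution of $\LL u=0$ in $L^2_\delta$ is smooth and lies in $H^1_\delta$. The
Fredholm theorem on cylinders (\cite{LM}, \cite[Chap.~3]{Don}) says:
\begin{quote}\itshape
If $\delta$ is regular for $z$, then $\LL\colon H^1_\delta\to L^2_\delta$ is Fredholm, and its
image is the annihilator of $\ker\LL^*\cap L^2_{-\delta}$ for the $L^2$ pairing.
\end{quote}

\begin{lemma}\label{lem:move}
The space $\ker\LL\cap L^2_\delta$ does not change when $\delta$ moves continuously through
regular weights.
\end{lemma}

\begin{proof}
Conjugating by the weight function gives a continuous family of Fredholm operators
$H^1\to L^2$, so the index is constant. When one coordinate of $\delta$ increases,
$\ker\LL\cap L^2_\delta$ can only shrink and $\ker\LL^*\cap L^2_{-\delta}$ can only grow.
Hence neither changes.
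\end{proof}

The next lemma holds for every $z$, including the points of $W$.

\begin{lemma}[vanishing]\label{lem:vanish}
If $\DD_zu=0$ and $u$ is the sum of a bounded section and an $L^2$ section, then $u=0$.
\end{lemma}

\begin{proof}
Let $\theta=1-\chi(|t|/\ell)$. By \eqref{eq:W},
\[\int_{|t|\le\ell}|\nabla u|^2\le\|\nabla(\theta u)\|^2=\|\DD_z(\theta u)\|^2
=\|\theta'u\|^2=O(1/\ell).\]
Letting $\ell\to\infty$ shows that $u$ is parallel, so it is killed by every component of
$F_A$. A nonzero element of $\mathfrak{su}(2)$ is an invertible matrix. Thus $u$ vanishes at
any point where $F_A\ne0$, and therefore everywhere.
\end{proof}

\begin{lemma}\label{lem:bundle}
Suppose that $\delta$ is regular for $z_0$ and that $\ker\DD_{z_0}\cap L^2_{-\delta}=0$. Then
for $z$ near $z_0$, the operator $\DD_z^*\colon H^1_\delta\to L^2_\delta$ has a bounded right
inverse $R_z$ depending smoothly on $z$. Its kernels form a smooth subbundle, of finite
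rank, of the trivial bundle with fiber $H^1_\delta$.
\end{lemma}

\begin{proof}
The operator $\DD_{z_0}^*$ is Fredholm and onto, so it has a bounded right inverse $R$. As
$\DD_z^*=\DD_{z_0}^*+2\pi i\,\cl(z-z_0)$, we can set $R_z=R(\DD_z^*R)^{-1}$ for $z$ near
$z_0$. Then $1-R_z\DD_z^*$ is a smooth family of projections on the kernels.
\end{proof}

\section{Nahm transform: the singular monopole}\label{sec:main}

For $w\in W$, let $m_+\in\{0,1,2\}$ count how many of $w_+$ and $-w_+$ equal $w$ in
$\hat T^3$, and define $m_-$ in the same way from $w_-$. The end $X_\pm$ \emph{belongs to}
$w$ if $m_\pm>0$. The description of the pole at $w$ is made under the condition that, for
some $\beta>0$,
\begin{equation}\label{eq:decay}
|a_\pm|\le Ce^{-\beta|t|}\quad\text{on each end $X_\pm$ that belongs to $w$.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $(E,A)$ be a non-flat $\SU$-instanton on $\R\times T^3$.
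\begin{enumerate}
\item[(a)] Off the set $W$, which has at most four points, the spaces $V_z$ form a smooth
vector bundle of rank $\frac1{8\pi^2}\int|F_A|^2$, and $(B,\Phi)$ solves the Bogomolny
equation
\[\nabla_B\Phi=*F_B .\]
\item[(b)] Let $w\in W$ satisfy \eqref{eq:decay}, and let $\epsilon>0$ be small. The spaces
\[\Vfz=\ker\DD_z^*\cap L^2_\epsilon\]
form a smooth bundle $\Vf$ over a ball centered at $w$. On the punctured ball, $\Vf$ is a
subbundle of $V$, and its $L^2$-orthogonal complement is the orthogonal sum of two smooth
subbundles of ranks $m_+$ and $m_-$. If $\Pi_+$ and $\Pi_-$ are the orthogonal projections
on these, then
\begin{equation}\label{eq:pole}
\Phi=\frac{-i}{2|z-w|}\,(\Pi_+-\Pi_-)+\Phi^{\lrcorner},
\end{equation}
where $\Phi^{\lrcorner}$ is bounded independently of $z$.
\end{enumerate}
\end{theorem}

This is Theorem 5.1 of \cite{Ch}, together with the bound on the remainder from its Theorem
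7.1, and $\Vf$ is the subbundle defined there. Two points of the statement need comment.

The first is condition \eqref{eq:decay}. Charbonneau assumes exponential convergence at
both ends from the start of his Section 6, and the rate $\beta$ enters his definition of
$\Vf$. So we ask no more than he does. The condition holds automatically if
$2w\notin\Lambda^*$, that is, if the limit is not central \cite[Thm 5.2.2]{MMR}. At a central
limit, the expansion of $A$ in \cite{Y} allows a term of order $1/t$, and the residue found
there is then a different one.

The second is the sign. When $m_-=0$, Equation \eqref{eq:pole} is exactly the formula of
\cite{Ch}: $\Pi_+$ is the projection on the complement of $\Vf$. In \cite{Ch} the projection
$\Pi_++\Pi_-$ is written in all cases, and this has to be corrected when $m_->0$. Indeed,
exchanging the ends reverses the sign of $\Phi$, and when both ends belong to $w$ the final
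computation in \cite{Ch} gives $\int_{-\infty}^0te^{2\lambda t}dt$ the wrong sign. The
residues could not all have the same sign, because $\tr\Phi$ is harmonic on
$\hat T^3\setminus W$. Opposite signs for the two ends also appear in \cite{CH,Y}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (b) is proved in Sections \ref{sec:split} and \ref{sec:pole}. For (a), fix
$z_0\notin W$. Choose $\delta>0$ such that $[-\delta,\delta]$ contains no eigenvalue of
$D_{\pm,z}$ for $z$ near $z_0$. Lemmas \ref{lem:move} and \ref{lem:vanish} give
\[V_z=\ker\DD_z^*\cap L^2_\delta,\qquad
\ker\DD_z\cap L^2_{-\delta}=\ker\DD_z\cap L^2=0 .\]
By Lemma \ref{lem:bundle}, $V$ is a smooth bundle whose local sections are smooth maps from
$z$-space to $H^1_\delta$. In particular they can be multiplied by powers of $t$ without
leaving $H^1$, so $B$ and $\Phi$ are well defined and smooth. The rank of $V$ is
$-\ind\DD_z$, which is computed in Lemma \ref{lem:index} below.

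Since $\DD_z\colon H^1\to L^2$ is Fredholm and injective, the norm
$\|\DD_zu\|=\|\nabla u\|$ is equivalent to that of $H^1$. Hence
$\DD_z^*\DD_z=\nabla^*\nabla\colon H^1\to H^{-1}$ has an inverse $G$. It commutes with the
matrices $c_p$, and
\[Q:=1-P=\DD_zG\DD_z^* .\]
The operators $Y_0=-2\pi it$ and $Y_j=\partial/\partial z_j$ commute with one another, and
$[\DD_z^*,Y_p]=2\pi i\,c_p^*$. Let $\phi$ and $\psi$ be local sections of $V$. Then
$\DD_z^*Y_p\phi=2\pi i\,c_p^*\phi$, and likewise for $\psi$. Moreover
$\scp{Y_pQY_q\phi,\psi}=-\scp{QY_q\phi,Y_p\psi}$, because $Y_0$ is skew-symmetric and
$\scp{QY_q\phi,\psi}$ vanishes for all $z$. Therefore
\begin{align*}
\scp{PY_pPY_q\phi,\psi}&=\scp{Y_pY_q\phi,\psi}+\scp{QY_q\phi,Y_p\psi}\\
&=\scp{Y_pY_q\phi,\psi}+4\pi^2\scp{c_pc_q^*G\phi,\psi},
\end{align*}
and so $[PY_p,PY_q]=4\pi^2P(c_pc_q^*-c_qc_p^*)G$ on $V$. This gives
\[\nabla_{B,1}\Phi=[PY_1,PY_0]=8\pi^2Pc_1G=[PY_2,PY_3]=(F_B)_{23},\]
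and the same with $1,2,3$ permuted cyclically. These are the three components of the
Bogomolny equation.
\end{proof}

For the rank we use the Atiyah--Patodi--Singer theorem \cite[Thm 3.10, Prop.~3.11, \S4]{APS}
in the following form. Suppose that a connection on $X$ is pulled back from $T^3$ far out on
each end, and that the two resulting Dirac operators on $T^3$ are invertible. Then the index
of its Dirac operator $H^1\to L^2$ is the integral of the Chern character form, plus a linear
combination of the $\eta$-invariants of those two operators.

\begin{lemma}\label{lem:index}
For $z\notin W$, the operator $\DD_z\colon H^1\to L^2$ has index
$-\frac1{8\pi^2}\int|F_A|^2$.
\end{lemma}

\begin{proof}
Let $\theta=1-\chi(|t|-\ell)$ with $\ell>0$, and let $A_\ell$ equal
$\Gamma_\pm+\theta a_\pm$ on $X_\pm$. Since $A-A_\ell$ tends to $0$ at infinity, replacing
$A$ by $A_\ell$ changes $\DD_z$ by a compact operator. The $\eta$-invariants of $D_{\pm,z}$
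vanish because their spectra are symmetric, and $L_z$ is flat. Hence
\[\ind\DD_z=-\frac1{8\pi^2}\int\tr(F_{A_\ell}\wedge F_{A_\ell}).\]
On $X_\pm$ we have
$F_{A_\ell}=\theta F_A+d\theta\wedge a_\pm+(\theta^2-\theta)\,a_\pm\wedge a_\pm$. The last
two terms are supported in $\ell+1\le|t|\le\ell+2$ and tend to $0$ uniformly. So
$F_{A_\ell}\to F_A$ in $L^2$ as $\ell\to\infty$, and the integral tends to
$\int\tr(F_A\wedge F_A)=\int|F_A|^2$.
\end{proof}

\section{A splitting near the singular points}\label{sec:split}

Fix a point of $W$ satisfying \eqref{eq:decay} and a lift $w\in(\R^3)^*$ of it. Write
\[\lambda=2\pi|z-w| .\]
Constants, whether written $C$ or implied in $O(\cdot)$, are independent of $z$.

The space $K_\pm=\ker D_{\pm,w}$ consists of parallel sections and has dimension $2m_\pm$.
The self-adjoint operator $D_{\pm,z}-D_{\pm,w}=2\pi i\,\cl(z-w)$ has norm $\lambda$ and
preserves $K_\pm$. For $z\neq w$, its eigenvalues on $K_\pm$ are $\lambda$ and $-\lambda$,
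each with multiplicity $m_\pm$.

Choose $\epsilon>0$ so that $2\epsilon\le\beta$ and all nonzero eigenvalues of $D_{\pm,w}$
have modulus at least $2\epsilon$. The $\epsilon$ used in \cite{Ch} is such a choice. From
now on $\lambda<\epsilon$. The eigenvalues of $D_{\pm,z}$ on $K_\pm$ then lie in
$(-\epsilon,\epsilon)$ and all the others lie outside $[-\epsilon,\epsilon]$. In particular
$\epsilon$ is a regular weight.

\begin{lemma}\label{lem:expand}
Let $u\in L^2_{-\epsilon}$ solve $\LL u=0$. Put $s=1$ if $\LL=\DD_z$ and $s=-1$ if
$\LL=\DD_z^*$. Then, up to an element of $L^2_\epsilon$, the section $u$ is given on each end
$X_\pm$ by a finite sum of terms
\[e^{-s\mu t}v,\qquad\text{with } v\in K_\pm\text{ and }D_{\pm,z}v=\mu v .\]
\end{lemma}

\begin{proof}
We treat $X_+$; the other end is symmetric. If $m_+=0$, Lemma \ref{lem:move} lets us move
$\delta_+$ from $-\epsilon$ to $\epsilon$, and the empty sum will do.

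Otherwise, consider $\LL_0=s\partial_t+D_{+,z}$ on the whole cylinder. By \eqref{eq:ends},
\[g:=\LL_0(\chi(t)u)=s\chi'u-\chi\,\cl(a_+)u ,\]
so $e^{\epsilon t}g\in L^2$ by \eqref{eq:decay}. Take the Fourier transform in $t$ and
decompose along the eigenvalues $\mu$ of $D_{+,z}$. The operator
$e^{\epsilon t}\LL_0e^{-\epsilon t}$ becomes multiplication by $s(i\xi-\epsilon)+\mu$, which
is bounded away from $0$. Hence $g=\LL_0r$ for some $r$ with $e^{\epsilon t}r\in L^2(X)$.

Now $h=\chi u-r$ solves $\LL_0h=0$, so its component in the $\mu$-eigenspace is
$e^{-s\mu t}v_\mu$ for some $v_\mu$. Since $e^{-\epsilon|t|}h\in L^2(X)$, we have $v_\mu=0$
unless $|\mu|<\epsilon$. Thus $h$ is a sum of the stated kind, and $u=h+r$ for $t\ge2$.
\end{proof}

\begin{corollary}\label{cor:key}
We have $\ker\DD_w\cap L^2_{-\epsilon}=0$.
\end{corollary}

\begin{proof}
At $z=w$ the terms in Lemma \ref{lem:expand} have $\mu=0$, so they are bounded. Lemma
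\ref{lem:vanish} applies.
\end{proof}

We can therefore use Lemma \ref{lem:bundle} at the singular point itself, with
$\delta=\epsilon$. On a small closed ball around $w$, center included, it gives uniformly
bounded right inverses $R_z\colon L^2_\epsilon\to H^1_\epsilon$ of $\DD_z^*$, and it shows that
$\Vf$ is a smooth bundle. Choose a smooth $L^2$-orthonormal frame $(f_i)$ of $\Vf$ on this
ball. By compactness $\|f_i\|_\epsilon\le C$, and so
\begin{equation}\label{eq:fast}
\|f\|_\epsilon\le C\|f\|\qquad\text{for } f\in\Vfz .
\end{equation}

The rest of $V_z$ can now be written down. For $z\ne w$, let $U_z^+\subset K_+$ be the
$(-\lambda)$-eigenspace of $D_{+,z}$, and let $U_z^-\subset K_-$ be the $\lambda$-eigenspace
of $D_{-,z}$. These form smooth bundles of ranks $m_+$ and $m_-$ on the punctured ball, with
the norm $|\cdot|$ of $L^2(T^3)$. For $v=(v_+,v_-)$ in the orthogonal sum
$U_z=U_z^+\oplus U_z^-$, set
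\[h_v=\sqrt{2\lambda}\,e^{-\lambda|t|}\,v_\pm\quad\text{on }X_\pm .\]
This section is killed by $-\partial_t+D_{\pm,z}$ on $X_\pm$, and it vanishes on an end that
does not belong to $w$. It also satisfies
\begin{equation}\label{eq:sup}
\sup|h_v|\le C\sqrt\lambda\,|v| .
\end{equation}

\begin{theorem}\label{thm:split}
For $z\neq w$ in the ball, there is a linear isomorphism $J$ from $U_z$ onto the orthogonal
complement of $\Vfz$ in $V_z$, depending smoothly on $z$, such that
\begin{equation}\label{eq:J}
\|Jv-h_v\|_\epsilon\le C\sqrt\lambda\,|v| .
\end{equation}
\end{theorem}

\begin{proof}
Let $\tilde h_v=\chi(|t|)h_v$. By \eqref{eq:ends}, \eqref{eq:decay} and \eqref{eq:sup}, both
$\tilde h_v-h_v$ and $\DD_z^*\tilde h_v$ are pointwise at most
$C\sqrt\lambda\,|v|e^{-2\epsilon|t|}$. Hence
\[\phi=\tilde h_v-R_z\DD_z^*\tilde h_v\]
lies in $V_z$ and satisfies $\|\phi-h_v\|_\epsilon\le C\sqrt\lambda\,|v|$. Together with
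\eqref{eq:sup}, this gives
\[|\scp{\phi,f_i}|\le\|\phi\|_{-\epsilon}\|f_i\|_\epsilon\le C\sqrt\lambda\,|v| .\]
So $Jv:=\phi-\sum_i\scp{\phi,f_i}f_i$ lies in $V_z$, is orthogonal to $\Vfz$, and satisfies
\eqref{eq:J}. It depends smoothly on $z$, as each of its ingredients does.

If $Jv=0$, then $h_v\in L^2_\epsilon$, which forces $v=0$ because $\lambda<\epsilon$. Finally,
let $\psi\in V_z$ be orthogonal to $\Vfz$. As $\psi\in L^2$, only decaying exponentials occur in
the expansion of Lemma \ref{lem:expand}. This means that $\psi-h_v\in L^2_\epsilon$ for some
$v\in U_z$. Then $\psi-Jv$ both lies in $\Vfz$ and is orthogonal to it, so $\psi=Jv$.
\end{proof}

\section{The pole of the Higgs field}\label{sec:pole}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\tau$ act by $\pm1$ on $U_z^\pm$. Since $\int_0^\infty2\lambda e^{-2\lambda t}dt=1$ and
$\int_0^\infty2\lambda te^{-2\lambda t}dt=1/(2\lambda)$, we have
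\[\scp{h_v,h_{v'}}=\scp{v,v'},\qquad\scp{th_v,h_{v'}}=\frac1{2\lambda}\scp{\tau v,v'} .\]
Write $Jv=h_v+r_v$. By \eqref{eq:sup} and \eqref{eq:J}, the norms $\|r_v\|_\epsilon$,
$\|(1+|t|)h_v\|_{-\epsilon}$ and $\|(1+|t|)r_v\|_{-\epsilon}$ are all at most
$C\sqrt\lambda\,|v|$. So when we expand $\scp{Jv,Jv'}$ and $\scp{tJv,Jv'}$, every term
containing $r_v$ or $r_{v'}$ is $O(\lambda)|v||v'|$. Viewing $J$ as a map to $L^2$, we get
\[J^*J=1+O(\lambda),\qquad J^*tJ=\frac{\tau}{2\lambda}+O(\lambda).\]
The map $I=J(J^*J)^{-1/2}$ is an isometry from $U_z$ onto the complement of $\Vfz$ in $V_z$.
Since $(J^*J)^{-1/2}=1+O(\lambda)$, it satisfies
\[I^*tI=\frac\tau{2\lambda}+O(1).\]
The two subbundles of the theorem are $I(U^+)$ and $I(U^-)$. Their projections satisfy
$\Pi:=\Pi_++\Pi_-=II^*$ and $\Pi_+-\Pi_-=I\tau I^*$, whence
\[\Pi t\Pi=\frac1{2\lambda}(\Pi_+-\Pi_-)+O(1).\]

Let $\Pf=P-\Pi$ be the projection on $\Vfz$. For $f\in\Vfz$, Equation \eqref{eq:fast} gives
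$\|tf\|\le C\|f\|_\epsilon\le C\|f\|$. So $t\Pf$ is uniformly bounded, and so is its adjoint.
Therefore
\[PtP=\Pi t\Pi+Pt\Pf+\Pf t\Pi=\frac1{2\lambda}(\Pi_+-\Pi_-)+O(1).\]
Multiplying by $-2\pi i$ and substituting $\lambda=2\pi|z-w|$ gives \eqref{eq:pole}.
\end{proof}

We close by recovering the other description of the image of $\Pi$ given in
\cite[Thm 7.1]{Ch}, although the proof above did not need it. Let
$\mathcal H_z=\ker(\nabla^*\nabla)\cap H^1_{-\epsilon}$. By the Fredholm theorem at the weight
$-\epsilon$, an element $\phi$ of $V_z$ is orthogonal to $\Vfz$ exactly when $\phi=\DD_zu$ for
some $u\in H^1_{-\epsilon}$. Such a $u$ lies in $\mathcal H_z$ by \eqref{eq:W}. Thus $\Pi$ is
the orthogonal projection on $\DD_z\mathcal H_z\cap V_z$.

\end{document}
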